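\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bN}{\bar N}
\newcommand{\rest}{{\restriction}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\SCFA}{\mathsf{SCFA}}
\newcommand{\CPA}{\mathsf{CPA}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Models of the Subcomplete Forcing Axiom\\ and the Redundancy of the Hull Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

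\begin{document}
\maketitle

\begin{abstract}
Switzer showed that the subcomplete forcing axiom $\SCFA$ is consistent with $\mathfrak d<\mathfrak c$, and with Souslin trees when $\CH$ fails. We show that it is consistent with a strong form of the Covering Property Axiom for any projective $\sigma$-ideal whose quotient forcing is provably proper. Given large cardinals, it follows that every tame cardinal characteristic which can be forced below $\mathfrak c$, $\mathfrak d$, $\mathfrak b$, $cov(\mathcal M)$ or $cov(\mathcal N)$ can be so forced together with $\SCFA$. We also show that every $\infty$-subcomplete forcing notion has the same generic extensions as a subcomplete one, and likewise for subproperness. In particular $\SCFA$ is equivalent to $\infty$-$\SCFA$, which answers a question of Switzer.
\end{abstract}

\section{Introduction}

Jensen's subcomplete forcing axiom, $\SCFA$, shares many consequences with Martin's Maximum above the continuum, and yet it is consistent with $\diamondsuit$ \cite{Jen}. Chapter 3 of Switzer's dissertation \cite{Sw} studies how much freedom the axiom leaves on the reals once $\CH$ fails. Its main theorem (\cite[Theorem 3.0.1]{Sw}, see also \cite{FS}) says that, relative to a supercompact cardinal, $\SCFA+\neg\CH$ is consistent with each of the following: a Souslin tree, $\mathfrak d<\mathfrak c$, and $\mathsf{MA}_{\aleph_1}(\sigma\text{-linked})+\neg\mathsf{MA}_{\aleph_1}$. Since then $\SCFA$ has been shown consistent with $\square_{\omega_1}$ by Sakai and Switzer \cite{SS}, and with $\diamondsuit^+$ by Sakai \cite{Sa}. In \cite{Sw, FS} a cardinal characteristic is kept small by carrying the relevant preservation theorem over from proper to subproper forcing. This leaves the general problem untouched.

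\begin{question}
Is there a forceable inequality between cardinal characteristics, such as one of the form $\mathfrak x<\mathfrak c$, which $\SCFA$ rules out?
\end{question}

Our first theorem gives a negative answer for a large class of inequalities. The terms in it are defined in Sections \ref{sec:cpa} and \ref{sec:app}. The principle $\CPA^\diamondsuit(I)$ strengthens the Covering Property Axiom of Ciesielski and Pawlikowski \cite{CP}, in Zapletal's version for a $\sigma$-ideal $I$ \cite{Z08}. The tame characteristics include $\mathfrak a$, $\mathfrak s$, $\mathfrak t$, $\mathfrak u$ and those in the Cicho\'n diagram.

\begin{theorem}\label{main}
Let $\kappa$ be supercompact and let $I$ be a suitable $\sigma$-ideal. Then some $\kappa$-c.c., $\infty$-subproper forcing notion forces $\SCFA+\mathfrak c=\aleph_2+\CPA^\diamondsuit(I)$. Moreover:
\begin{enumerate}
\item If $I$ is the ideal of countable sets, then in the extension there is a Souslin tree and $cof(\mathcal N)=\mathfrak a=\mathfrak u=\mathfrak i=\aleph_1$.
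\item Suppose there is also a proper class of measurable Woodin cardinals, and let $\mathfrak y$ be one of $\mathfrak c,\mathfrak d,\mathfrak b,cov(\mathcal M),cov(\mathcal N)$. Then there is a single forcing extension satisfying $\SCFA$ in which $\mathfrak x<\mathfrak y$ holds for every tame $\mathfrak x$ such that $\mathfrak x<\mathfrak y$ can be forced at all.
\end{enumerate}
\end{theorem}

Thus the first two parts of Switzer's theorem hold in one model, and the second part is extended as far as it can be among tame characteristics. We add nothing to the third part.

The other main results of that chapter are iteration theorems for the $\infty$-subcomplete and $\infty$-subproper forcing notions. These classes come from Jensen's by deleting a requirement on Skolem hulls (the subproper case was found independently by Miyamoto). It is left open in \cite{Sw} whether they are larger than Jensen's up to forcing equivalence, and whether their forcing axioms are stronger. The problem is restated in \cite{SS}, and the two axioms are still kept apart in \cite{Sa, FuSa}. As in \cite{Fu, Sw}, two forcing notions are {\em forcing equivalent} if they have the same generic extensions.

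\begin{theorem}\label{hull}
Every $\infty$-subcomplete ($\infty$-subproper) forcing notion is $\eps$-subcomplete ($\eps$-subproper) for all sufficiently large cardinals $\eps$, and is forcing equivalent to a subcomplete (subproper) forcing notion. The axioms $\SCFA$ and $\infty$-$\SCFA$ are equivalent, and so are the forcing axioms for subproper and for $\infty$-subproper forcing.
\end{theorem}

So a hull condition can be added to the conclusions of the iteration theorems in \cite[Section 3.3]{Sw} without assuming one for the iterands.

Section \ref{sec:hull} recalls the definitions and proves Theorem \ref{hull}. Section \ref{sec:it} proves an iteration theorem which lets us steer the generic filter over a countable model. It takes the place of all the individual preservation theorems. Section \ref{sec:cpa} builds the model for Theorem \ref{main}, Section \ref{sec:app} derives its two itemized consequences, and we close with open questions.

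\subsection{Notation}
We write $q\le p$ when $q$ is stronger than $p$. The theory $\ZFC^-$ includes Collection. As in \cite{Jen}, $L^A_\tau$ is the structure $\langle L_\tau[A],\in,A\cap L_\tau[A]\rangle$, and the axiom schemes, elementarity and Skolem hulls all refer to the language with the predicate. Given $\sigma:\bN\prec N$, we write $\bar a$ for the preimage of $a$. Borel sets are identified with their codes and are reinterpreted in larger models.

\section{$\infty$-Subversion Forcing and Hulls}\label{sec:hull}

\begin{definition}
A transitive structure $\bN\models\ZFC^-$ is {\em full} if there is a $\gamma$ such that $L_\gamma(\bN)\models\ZFC^-$ contains $\bN$, with its predicate, and every $f:x\to\bN$ in $L_\gamma(\bN)$ with $x\in\bN$ has its range in $\bN$. An embedding $\sigma:\bN\prec N$ is {\em in the standard setup} for $\P$ and an uncountable cardinal $\theta$ if $\P\in H_\theta\subseteq N=L^A_\tau\models\ZFC^-$, $\bN$ is countable, transitive and full, and $\P,\theta\in\ran\sigma$.
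\end{definition}

\begin{definition}\label{def:sc}
The cardinal $\theta$ {\em verifies} that $\P$ is $\infty$-subcomplete, respectively $\infty$-subproper, if (1), respectively (2), holds for every $\sigma:\bN\prec N$ in the standard setup for $\P,\theta$ and every $\bar s\in\bN$.
\begin{enumerate}
\item For every $\bar G\subseteq\bar\P$ generic over $\bN$, some $q\in\P$ forces that there is a $\sigma':\bN\prec N$ which agrees with $\sigma$ at $\bar s,\bar\theta,\bar\P$ and satisfies $\sigma'[\bar G]\subseteq\dot G$.
\item For every $\bar p\in\bar\P$, some $q\le\sigma(\bar p)$ forces that there is a $\sigma':\bN\prec N$ which agrees with $\sigma$ at $\bar s,\bar\theta,\bar\P,\bar p$ and for which $(\sigma')^{-1}[\dot G]$ is generic over $\bN$.
\end{enumerate}
$\P$ is {\em $\infty$-subcomplete} ({\em $\infty$-subproper}) if all sufficiently large $\theta$ verify this. It is {\em $\eps$-subcomplete} ({\em $\eps$-subproper}) if the same holds for those $\sigma$ with $\eps\in\ran\sigma$, with the further demand that
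\[\Hull^N(\eps\cup\ran\sigma')=\Hull^N(\eps\cup\ran\sigma).\]
It is {\em subcomplete} ({\em subproper}) if this holds with $\eps=\delta(\P)$, the least size of a dense subset of $\P$.
\end{definition}

The parameter $\eps$ was introduced by Fuchs \cite{Fu}. The axioms $\SCFA$ and $\infty$-$\SCFA$ are the forcing axioms for $\aleph_1$ dense sets in subcomplete and $\infty$-subcomplete forcing notions. Recall that $\sigma$-closed forcing is $\infty$-subcomplete, and that proper forcing and $\infty$-subcomplete forcing are $\infty$-subproper.

We need two known lemmas. The first is essentially Jensen's \cite[Chapter 3]{Jen} and applies to both $\infty$-classes. The second goes back to Gaifman.

\begin{lemma}\label{local}
Whether $\theta$ verifies the property for $\P$ depends only on $H_{\lambda^+}$, where $\lambda=|H_\theta|$. If some $\theta$ verifies it, even just for those $\sigma$ with a fixed $a\in H_\theta$ in their range, then all sufficiently large cardinals verify it.
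\end{lemma}

\begin{proof}
Any $\sigma$ factors through the transitive collapse of $\Hull^N(H_\theta\cup\ran\sigma)$, so only models $N$ of size $\lambda$ matter. For large $\theta'$, every $N\supseteq H_{\theta'}$ can therefore define from $\P$ the least $\theta$ for which some $a$ works, and then its own least such $a$. These objects lie in the range of every embedding in the standard setup for $\P,\theta'$.
\end{proof}

\begin{lemma}\label{cofinal}
Let $\sigma:\bN\prec N$ be cofinal, meaning that $N=\bigcup\ran\sigma$. Suppose $(\bN,\bar R)\models\ZFC^-$ and let $R=\bigcup_{u\in\bN}\sigma(\bar R\cap u)$. Then $\sigma:(\bN,\bar R)\prec(N,R)$.
\end{lemma}

\begin{proof}
By induction on $\varphi$ we check that for all $u\in\bN$,
\[\sigma(\{\vec x\in u^n \mid (\bN,\bar R)\models\varphi(\vec x)\})=\{\vec x\in\sigma(u)^n \mid (N,R)\models\varphi(\vec x)\}.\]
The atomic and Boolean cases are immediate. For $\exists y\,\psi$, the inclusion $\subseteq$ follows by collecting witnesses into a set of $\bN$. The inclusion $\supseteq$ follows because any witness in $N$ lies in some $\sigma(v)$, and the induction hypothesis applies to $u\cup v$.
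\end{proof}

The next lemma is the heart of Theorem \ref{hull}. The point is that Definition \ref{def:sc} allows an arbitrary predicate. We put into the predicate the ranks of a closed game in which one player builds an embedding with the right hull. Any embedding which respects these ranks then shows that this player does not lose. The use of a well-founded part is modeled on Jensen's transfer lemma \cite{Jen}, and the game resembles those used to build models with prescribed suprema, as in \cite{FM}.

\begin{lemma}\label{key}
Let $\sigma:\bN\prec N$ be in the standard setup for $\P,\theta$. Suppose that $H=H_\theta$ and $\eps$ are in $\ran\sigma$, that $N\models|H|\le\eps$, and that $N=\Hull^N(\eps\cup\ran\sigma)$. Then there are structures $\bN^*$ and $N^*$, with the same universes as $\bN$ and $N$, such that $\sigma:\bN^*\prec N^*$ is in the standard setup for $\P,\theta$ and the following holds in every $\P$-generic extension $V[G]$.

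If $\sigma_1:\bN^*\prec N^*$ agrees with $\sigma$ at $\bar\P,\bar H,\bar\eps$, and $\bar s\in\bN$, then there is a $\sigma':\bN\prec N$ such that $\sigma'\rest\bar\P=\sigma_1\rest\bar\P$, $\sigma'(\bar s)=\sigma_1(\bar s)$ and $\Hull^N(\eps\cup\ran\sigma')=N$.
\end{lemma}

\begin{proof}
First note that $\sigma$ is cofinal. Indeed, each element of $N$ is $h(\vec\xi,\sigma(x))$ for a definable function $h$ and some $\vec\xi\in\eps^{<\omega}$, so it belongs to $\sigma(\{h(\vec\zeta,x)\mid\vec\zeta\in\bar\eps^{<\omega}\})$.

Let $\mathcal F$ be the set of formulas in the language of $N$, in variables $v_0,v_1,\dots$, with constants for the elements of $\P$. A {\em position} is a triple $(z,p,t)$ with $z\subseteq\P\times\mathcal F$, $p\in\P$ and $t\in N^{<\omega}$. Every such $z$ belongs to $H$. Say that $t$ {\em covers} $a$ if some entry $w$ of $t$ satisfies $a\in w$ and $N\models|w|\le\eps$. For a set $Y$ of positions, let $\Gamma(Y)$ be the set of positions $(z,p,t)$ satisfying one of the following.
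\begin{enumerate}
\item[(i)] There is a $(q,\varphi)\in z$ with $p\le q$ such that $t$ assigns values to all free variables of $\varphi$ and $N\models\neg\varphi[t]$.
\item[(ii)] There is an $a\in N$ such that, for every proper extension $t'$ of $t$ which covers $a$, the set $\{q\mid(z,q,t')\in Y\}$ is predense below $p$.
\end{enumerate}
The operator $\Gamma$ is monotone. It is first order definable from $\P,\eps$ over $N$ expanded by its satisfaction relation. Let $\bar\Gamma$ be defined in the same way over $\bN$.

Let $M=L_\gamma(\bN)$ witness fullness. In $M$ define $\bar Y_\xi=\bar\Gamma(\bigcup_{\eta<\xi}\bar Y_\eta)$. By Separation and Collection in $M$, this increasing sequence stabilizes at a set $\bar Y\in M$. For $x,y\in\bar Y$ put $x\unlhd y$ if $x$ appears no later than $y$, and let $\lhd$ be the strict part. Omitting bars, we have the first order statement
\begin{equation}\tag{$*$}
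\begin{gathered}
\unlhd\text{ is a total preorder of }Y,\qquad \Gamma(Y)\subseteq Y,\\
\{x\mid x\unlhd y\}=\Gamma(\{x\mid x\lhd y\})\text{ for all }y\in Y.
\end{gathered}
\end{equation}

Write $\bN=L^{\bar A}_{\bar\tau}$ and let $e:\bar\tau\to\bN$ be its canonical enumeration. Let $\bar A^*\subseteq\bar\tau$ code, by G\"odel pairing, the pullbacks along $e$ of $\in$, $\bar A$, the satisfaction relation of $\bN$, and $\unlhd$. Since $\bar A^*\in M$, fullness gives $(\bN,\bar A^*)\models\ZFC^-$. The inner model $L_{\bar\tau}[\bar A^*]$ of this structure recovers $e$ by Mostowski collapses. Hence $\bN^*=L^{\bar A^*}_{\bar\tau}$ has the same universe as $\bN$ and defines the four coded relations without parameters. It is full, because $L_\gamma(\bN^*)=M$.

By Lemma \ref{cofinal} there is an $A^*$ such that $\sigma:\bN^*\prec N^*=L^{A^*}_\tau$, where $N^*$ has the universe of $N$. Interpret the four definitions in $N^*$. By cofinality of $\sigma$ the second yields $A$. The third obeys Tarski's clauses, so it is the true satisfaction relation of $N$. The fourth yields a preorder $(Y,\unlhd)$ satisfying $(*)$. This preorder may be ill-founded. Let $W\in V$ be its well-founded part.

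\begin{claim}\label{c1}
$\Gamma(W)\subseteq W$.
\end{claim}

\begin{proof}
Let $x\in\Gamma(W)$, so that $x\in\Gamma(Y)\subseteq Y$. If $x\notin W$, pick $y\lhd x$ with $y\notin W$. By totality $W\subseteq\{x'\mid x'\lhd y\}$. Monotonicity and $(*)$ now give $x\unlhd y$, a contradiction.
\end{proof}

Now let $G,\sigma_1,\bar s$ be as in the statement, and work in $V[G]$. Enumerate $\bN$ as $\langle x_n\mid n<\omega\rangle$ with $x_0=\langle\bar s,\bar\eps\rangle$, and put $t_n=\langle\sigma_1(x_i)\mid i<n\rangle$. Let $\Phi\subseteq\mathcal F$ be the complete type of $\langle\sigma_1(x_i)\mid i<\omega\rangle$ in $N$. Fix $z\in V$, $z\subseteq\P\times\mathcal F$, with $\Phi=\{\varphi\mid\exists q\in G\ (q,\varphi)\in z\}$. Call $t\in N^{<\omega}$ {\em good} if there is no $p\in G$ with $(z,p,t)\in W$.

\begin{claim}\label{c2}
Every $t_n$ is good.
\end{claim}

\begin{proof}
Otherwise choose a $\lhd$-minimal $y\in W$ of the form $(z,p,t_n)$ with $p\in G$ and $n<\omega$. By $(*)$ we have $y\in\Gamma(\{x\mid x\lhd y\})$. Clause (i) fails by the choice of $z$, so clause (ii) holds.

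For any $y'\in Y$ satisfying (ii) relative to $\{x\mid x\lhd y'\}$, let $a(y')$ be the least witness. Let $w$ be the set of all values $a(z',p',t_n)$ with $z'\in H$ and $p'\in\P$. Since $N^*\models\ZFC^-$, we have $w\in N$ and $N\models|w|\le\eps$. Also $w$ is definable in $N^*$ from $t_n,\P,H,\eps$, so $w\in\ran\sigma_1$. Therefore $t_m$ covers $a(y)$ for some $m>n$. By (ii) and genericity there is a $q\in G$ with $(z,q,t_m)\lhd y$. This contradicts minimality.
\end{proof}

\begin{claim}\label{c3}
If $t$ is good, then it satisfies every formula of $\Phi$ whose free variables it assigns. Moreover, for each $a\in N$ it has a good proper extension covering $a$.
\end{claim}

\begin{proof}
The first statement follows from (i) and Claim \ref{c1}. Suppose the second fails. Then some $p\in G$ forces that for every proper extension $t'$ of $t$ covering $a$ there is a $q\in\dot G$ with $(z,q,t')\in W$. So $(z,p,t)\in\Gamma(W)\subseteq W$, and $t$ is not good.
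\end{proof}

Starting from $t_1$, build an increasing chain of good sequences which eventually covers each $\sigma(x_n)$. Let $t$ be its union and put $\sigma'(x_n)=t(n)$. Since $t$ realizes $\Phi$ and $\sigma_1:\bN\prec N$, we get $\sigma':\bN\prec N$. Since $\Phi$ contains the formula $v_n=p$ whenever $\sigma_1(x_n)=p\in\P$, we get $\sigma'\rest\bar\P=\sigma_1\rest\bar\P$. The two maps also agree at $\bar s$ and $\bar\eps$.

Finally, each $\sigma(x_n)$ lies in some $w\in\ran\sigma'$ of size at most $\eps$ in $N$, and $\ran\sigma'$ contains a surjection from $\eps$ onto $w$. So $\Hull^N(\eps\cup\ran\sigma')$ includes $\eps\cup\ran\sigma$, and hence is all of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
We treat both classes at once. Let $\theta_0$ be the least cardinal verifying the property for $\P$, and let $H=H_{\theta_0}$. Take cardinals $\eps\ge|H|$ and $\theta>2^\eps$. Suppose $\sigma:\bN\prec N$ is in the standard setup for $\P,\theta$ with $\eps\in\ran\sigma$. Fix $\bar s$ and a generic $\bar G$ (respectively a condition $\bar p$).

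By Lemma \ref{local}, $\theta_0$ and $H$ are in $\ran\sigma$. We may assume that $\bar s$ is a tuple listing $\bar\P,\bar\theta,\bar H,\bar\eps$ (and $\bar p$). Let $C=\Hull^N(\eps\cup\ran\sigma)$, let $k:N_0\to C$ invert the transitive collapse, and let $\sigma_0=k^{-1}\circ\sigma$. As $H\subseteq C$, the map $k$ fixes $H$, $\eps$ and all their elements. Thus Lemma \ref{key} applies to $\sigma_0:\bN\prec N_0$ and $\theta_0$, and gives $\sigma_0:\bN^*\prec N_0^*$.

Since $\theta_0$ verifies the property, there is a condition $q$ as in Definition \ref{def:sc} for this embedding. In any extension by $G\ni q$, let $\sigma_1:\bN^*\prec N_0^*$ be the embedding that $q$ provides. Let $\sigma':\bN\prec N_0$ be obtained from it by Lemma \ref{key}. Then $k\circ\sigma'$ agrees with $\sigma$ at $\bar s$. It agrees with $\sigma_1$ pointwise on $\bar\P$, so it has the required relation to $G$. Finally $\Hull^N(\eps\cup\ran(k\circ\sigma'))=k[N_0]=C$. So $\P$ is $\eps$-subcomplete ($\eps$-subproper).

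The rest is as in \cite{Fu}. Let $\P'$ be the lottery sum of $\eps$ copies of $\P$. It is forcing equivalent to $\P$, we have $\delta(\P')=\eps$, and both $\P$ and $\eps$ are definable from it. A generic filter or a nontrivial condition for $\bar\P'$ selects one copy. Add the index of that copy to $\bar s$ and apply the above inside it. This shows that $\P'$ is subcomplete (subproper). The forcing axiom for $\P'$ clearly implies that for $\P$.
\end{proof}

\section{Labelled Iterations}\label{sec:it}

We iterate with a support in which a condition acts at only countably many stages along any generic filter, although the stages may depend on the filter. This is a variant of Shelah's revised countable support \cite[Chapter X]{Sh} and is close in spirit to Miyamoto's nice iterations \cite{Mi}. We prove everything that we use about it. Iterands have a greatest element $1$ and are compared in their separative preorders, which does not change their generic filters.

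\begin{definition}
The {\em labelled iteration} of $\langle\dot\Q_\xi\mid\xi<\beta\rangle$ is defined recursively. A condition in $\P_\beta$ is a sequence $p$ of length $\beta$ such that for each $\xi<\beta$, $p\rest\xi\in\P_\xi$ and $p(\xi)$ is a $\P_\xi$-name, of least possible rank, for an element of $\dot\Q_\xi$. We require that $p$ have a {\em labelling}. This is a sequence of $\P_\xi$-names $\dot\ell_\xi$ for natural numbers such that each $p\rest\xi$ forces:
\begin{enumerate}
\item if $\dot\ell_\xi=0$ then $p(\xi)=1$;
\item if $\dot\ell_\xi\ne0$ then $\dot\ell_\xi\ne\dot\ell_\eta$ for all $\eta<\xi$.
\end{enumerate}
We let $q\le p$ if $q\rest\xi\Vdash q(\xi)\le p(\xi)$ for all $\xi<\beta$.
\end{definition}

If $q\in\P_\xi$ and $q\le p\rest\xi$, then $q^\frown p\rest[\xi,\beta)$ is a condition below $p$: move the nonzero labels of $q$ to the even numbers and those of $p$ to the odd numbers. So a generic $G\subseteq\P_\beta$ induces generics $G_\xi\subseteq\P_\xi$ and $G(\xi)\subseteq\Q_\xi$ as usual, and $\P_{\xi+1}$ is $\P_\xi*\dot\Q_\xi$. If $r\not\le p$, then at some $\xi$ we can strengthen $r$ to force $p(\xi)\notin G(\xi)$. Hence $\P_\beta$ is separative and
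\begin{equation}\label{coord}
p\in G\quad\text{if and only if}\quad p(\xi)^{G_\xi}\in G(\xi)\text{ for all }\xi<\beta.
\end{equation}

From now on all iterands are forced to be $\infty$-subproper. Let $\alpha\le\beta$ and let $G_\alpha$ be generic. Fix a regular $\theta$ so large that the iteration lies in $H_\theta$, and that $\theta$ is forced to verify that each iterand is $\infty$-subproper, and $\infty$-subcomplete when it is so. A {\em setup over $G_\alpha$} consists of:
\begin{itemize}
\item a model $N=L^A_\tau\models\ZFC^-$ in $V$ with $H_\theta\subseteq N$;
\item an embedding $\sigma:\bN\prec N$ in $V[G_\alpha]$, with $\bN$ countable, transitive and full, such that $g_*=\sigma^{-1}[G_\alpha]$ is $\bar\P_{\bar\alpha}$-generic over $\bN$;
\item a tuple $s=\sigma(\bar s)$ of {\em parameters}, including $\alpha$, $\beta$, $\theta$ and the iteration.
\end{itemize}
There are setups with any given parameters from $H_\theta$: take $\tau$ regular and collapse a countable elementary submodel of a large $H_\chi^{V[G_\alpha]}$ containing $N$, $G_\alpha$ and $s$.

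Fix a setup. For $\bar\alpha\le i\le\bar\beta$, a {\em filter of length $i$} is a $\bar\P_i$-generic $g$ over $\bN$ with $g\rest\bar\alpha=g_*$. Filters are subsets of the countable set $\bN$, so we may speak of Borel sets of filters. If $j$ is a limit ordinal and $\langle g_i\mid\bar\alpha\le i<j\rangle$ is coherent under restriction, its {\em limit} is $\{r\in\bar\P_j\mid r\rest i\in g_i\text{ for all }i\}$. This need not be generic. An embedding $\pi:\bN\prec N$ {\em realizes} a filter $g$ of length $i$ if $\pi(\bar s)=s$ and $\pi[g]\subseteq G_{\pi(i)}$.

\begin{theorem}\label{real}
Let $\mathcal A$ be a Borel set of filters, coded in $V[G_\alpha]$, with $g_*\in\mathcal A$. Suppose that the following hold in $V[G_\xi]$ for every $\xi\in[\alpha,\beta]$ and every generic $G_\xi$ extending $G_\alpha$.
\begin{enumerate}
\item[(L)] The limit of any coherent sequence from $\mathcal A$ is in $\mathcal A$.
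\item[(S)] Suppose $\pi$ realizes $g\in\mathcal A$ of length $i$, $\pi(i)=\xi<\beta$, and $a\subseteq\bN$ is finite with $i\in a$. Then some condition in $\Q_\xi$ forces that an extension of $g$ in $\mathcal A$ of length $i+1$ is realized by an embedding which agrees with $\pi$ on $a$.
\end{enumerate}
Then there is a $q\in\P_\beta$, trivial below $\alpha$, such that whenever $G_\beta$ extends $G_\alpha$ and contains $q$, some $g\in\mathcal A$ of length $\bar\beta$ is realized in $V[G_\beta]$.
\end{theorem}

\begin{proof}
Enumerate $\bN$ injectively as $\langle x_n\mid n<\omega\rangle$, and define $e$ on the ordinals of $\bN$ by $x_{e(i)}=i$. We describe a process which runs along any generic extending $G_\alpha$. It produces $g_i\in\mathcal A$ of length $i$ and $\pi_i$ realizing $g_i$. The stages $\xi_i=\pi_i(i)$ will be strictly increasing, and the run up to $(g_i,\pi_i)$ will be computed from $G_{\xi_i}$. Every choice is made by taking the object with the least name in a fixed well-order from $V$. Begin with $g_{\bar\alpha}=g_*$ and $\pi_{\bar\alpha}=\sigma$.

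\smallskip\noindent{\em Case 1: successor steps.} Given $(g_i,\pi_i)$ with $i<\bar\beta$, choose $q_i\in\Q_{\xi_i}$ in $V[G_{\xi_i}]$ as in (S) for $a=\{x_0,\dots,x_{e(i)}\}$. If $q_i\notin G(\xi_i)$, the process halts. Otherwise choose $g_{i+1}$ and $\pi_{i+1}$ in $V[G_{\xi_i+1}]$ as promised by $q_i$. Then $\xi_{i+1}=\xi_i+1$.

\smallskip\noindent{\em Case 2: a limit step $j$.} The image of $x_n$ can change only at the finitely many steps $i$ with $e(i)<n$. So the $\pi_i$ for $i<j$ are pointwise eventually constant. Their limit $\pi_j$ is elementary and sends $\bar s$ to $s$. Let $g_j$ be the limit of the $g_i$, which is in $\mathcal A$ by (L). Both objects are computed from $G_\mu$, where $\mu=\sup_{i<j}\xi_i$. Eventual constancy gives
\[\pi_j(i)<\mu\le\xi_j\quad\text{for all }i<j.\]

We check that $\pi_j$ realizes $g_j$, whatever the generic does on $[\mu,\xi_j)$. For $\bar p\in g_j$ and large $i<j$ we have $\pi_j(\bar p)\rest\xi_i=\pi_i(\bar p\rest i)\in G_{\xi_i}$. So $\pi_j(\bar p)\rest\mu\in G_\mu$ by \eqref{coord}. It now suffices to show, by induction on $\zeta\in[\mu,\xi_j)$, that $\pi_j(\bar p)(\zeta)$ evaluates to $1$ for all $\bar p\in g_j$.

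Fix $\bar p\in g_j$, a labelling of it in $\bN$, and $n\ge1$. Let $\langle\dot\ell_\xi\rangle$ be the image of the labelling under $\pi_j$. As $g_j$ is generic, it contains an $\bar r\le\bar p$ which either forces that the label $n$ is never used, or forces that it is used at a specific $i<j$. In both cases $r=\pi_j(\bar r)$ forces $\dot\ell_\zeta\ne n$; in the second case this is because $\pi_j(i)<\mu\le\zeta$. Since $\dot\ell_\zeta$ is a $\P_\zeta$-name, $r\rest\zeta$ already forces this. By the induction hypothesis and \eqref{coord}, $r\rest\zeta\in G_\zeta$. As $n$ was arbitrary, $\dot\ell_\zeta$ evaluates to $0$. The induction hypothesis also gives $\pi_j(\bar p)\rest\zeta\in G_\zeta$, so $\pi_j(\bar p)(\zeta)$ evaluates to $1$.

\smallskip
Now work in $V$, with $\P_\alpha$-names for the data. If the names do not evaluate to objects as in the hypothesis, the process does not start. Whether the process reaches some $i<\bar\beta$ with $\xi_i=\zeta$ is determined by $G_\zeta$. Let $q(\zeta)$ name $q_i$ and $\dot\ell_\zeta$ name $e(i)+1$ if it does, and let them name $1$ and $0$ otherwise. Since $e$ is injective this is a labelling, so $q\in\P_\beta$. If $q\in G_\beta$, the process never halts, and $\pi_{\bar\beta}$ realizes $g_{\bar\beta}$.
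\end{proof}

To obtain (L) we use the usual construction of a generic for an iteration, written as a Borel strategy.

\begin{lemma}\label{demand}
Let $\bar p\in\bar\P_{\bar\beta}$ with $\bar p\rest\bar\alpha\in g_*$. There is a Borel function $d$, assigning to each filter $g$ of length $i<\bar\beta$ (a name for) a condition $d(g)$ in the $i^{\rm th}$ iterand of $\bN[g]$, with the following property. Call a filter $g$ {\em obedient} if $d(g\rest i)\in g(i)$ for all $i\ge\bar\alpha$ below its length. Then in every outer model the obedient filters satisfy (L), and those of length $\bar\beta$ contain $\bar p$.
\end{lemma}

\begin{proof}
By induction on $j\le\bar\beta$ we define functions $d_{k,j,r}$ for $k\le j$ and $r\in\bar\P_j$. Each will work for the interval $[k,j)$ and the condition $r$, simultaneously for all generic $g_k\ni r\rest k$. If $k=j$ there is nothing to do. If $j=i+1>k$, follow $d_{k,i,r\rest i}$ and then ask for $r(i)$.

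If $j>k$ is a limit, fix $k=j_0<j_1<\cdots$ cofinal in $j$, and list the dense subsets of $\bar\P_j$ in $\bN$ as $D_n$. Put $r_0=r$. On reaching $j_n$ with $r_n\rest j_n\in g_{j_n}$, let $r_{n+1}$ be the first element of $D_n$, in a fixed enumeration of $\bN$, with $r_{n+1}\le r_n$ and $r_{n+1}\rest j_n\in g_{j_n}$. It exists by genericity of $g_{j_n}$. On $[j_n,j_{n+1})$ follow the function for $r_{n+1}\rest j_{n+1}$. Where this recipe is undefined, ask for $1$. All these choices are Borel in the filter. Along an obedient sequence the $r_n$ generate a generic filter which contains $r$ and restricts to each $g_{j_n}$. By \eqref{coord} it is the limit of the sequence.
\end{proof}

To obtain (S), suppose that $\pi$ realizes $g$ of length $i$ and that $\pi(i)=\xi$. Then $\pi$ lifts to an embedding $\bN[g]\prec N[G_\xi]$. After coding $A$ and $G_\xi$ into one predicate, this is in the standard setup for $\Q_\xi,\theta$ in $V[G_\xi]$, since generic extensions of full models are full. Apply Definition \ref{def:sc} to it, with $g$ among the parameters, and restrict the resulting embedding to $\bN$. We get the following, with agreement on any prescribed finite set.
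\begin{enumerate}
\item[(S1)] If $\Q_\xi$ is $\infty$-subcomplete and $h\in V[G_\xi]$ is generic over $\bN[g]$ for the $i^{\rm th}$ iterand, then some condition forces that $g*h$ is realized.
\item[(S2)] For any condition $b$ in the $i^{\rm th}$ iterand of $\bN[g]$, some condition forces that $g*h$ is realized for some generic $h\ni b$.
\end{enumerate}

\begin{corollary}\label{iter}
A labelled iteration of $\infty$-subproper ($\infty$-subcomplete) forcing notions is $\infty$-subproper ($\infty$-subcomplete). If $\lambda$ is inaccessible and $|\P_\xi|<\lambda$ for all $\xi<\lambda$, then $\P_\lambda$ has the $\lambda$-c.c., and each of its conditions is equivalent to a bounded one, that is, one which is trivial from some point on.
\end{corollary}

\begin{proof}
By Lemma \ref{local} we may assume that the iteration is in the range of $\sigma$. Apply Theorem \ref{real} with $\alpha=0$. For subcompleteness let $\mathcal A$ consist of the restrictions of $\bar G$, and use \eqref{coord} and (S1). For subproperness let $\mathcal A$ consist of the obedient filters for $\bar p$, make $p$ a parameter, and use (S2). The resulting $q$ forces $p\in\dot G$, so $q\le p$.

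Suppose $\mu$ has cofinality $\omega_1$. Run the last argument for $p\in\P_\mu$ with an increasing cofinal $c:\omega_1\to\mu$ among the parameters. Every $\pi_i$ is the identity on $\nu=\omega_1^{\bN}$, so $\xi_i<c(\nu)$ for all $i<\bar\mu$. Hence $q$ is trivial above $c(\nu)$, and the bounded conditions are dense in $\P_\mu$.

Next let $a_\mu\in\P_\lambda$ be bounded, for $\mu<\lambda$ of cofinality $\omega_1$. Choose bounded $b_\mu\le a_\mu\rest\mu$ in $\P_\mu$. By Fodor's lemma, stationarily many $b_\mu$ are equal, up to trivial coordinates, to a single $b$. Pick $\mu<\mu'$ among these with $a_\mu$ trivial from $\mu'$ on. Then $b^\frown a_\mu\rest[\mu,\mu')^\frown a_{\mu'}\rest[\mu',\lambda)$ extends both $a_\mu$ and $a_{\mu'}$. So there is no antichain of $\lambda$ bounded conditions.

Finally let $p\in\P_\lambda$ have labelling $\langle\dot\ell_\xi\rangle$, and let $n\ge1$. Conditions $a_\xi\le p\rest\xi$ forcing $\dot\ell_\xi=n$ are incompatible for different $\xi$. So they exist for fewer than $\lambda$ many $\xi$. Thus $p\rest\xi\Vdash p(\xi)=1$ for all large $\xi<\lambda$.
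\end{proof}

\section{The Covering Property Axiom}\label{sec:cpa}

We use Zapletal's framework \cite{Z03, Z08}. Let $I$ be a proper $\sigma$-ideal on a Polish space $X$ which is generated by Borel sets and contains the singletons. Let $P_I$ be the poset of $I$-positive Borel sets. It adds a {\em generic point}, which avoids the ground model Borel sets in $I$, and the generic filter consists of the conditions containing this point. If $P_I$ is proper, then for countable $M\prec H_\chi$ and $b\in P_I\cap M$ the set of $M$-generic points in $b$ is positive, since a master condition forces the generic point into it.

We call $I$ {\em suitable} if the set of codes of its Borel members is given by a projective formula which, in every set generic extension, defines such an ideal with $P_I$ proper. Let $cov^*(I)$ be the least number of sets in $I$ that cover some positive Borel set.

\begin{definition}
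Let $0<\gamma<\omega_1$. An {\em $I$-tree} of height $\gamma$ is a sequence $B=\langle B_\eta\mid\eta\le\gamma\rangle$ of Borel sets $B_\eta\subseteq X^\eta$ such that:
\begin{enumerate}
\item $B_0=\{\emptyset\}$, and initial segments of members of $B_\eta$ lie on the earlier levels;
\item for $\eta<\gamma$ and $\vec x\in B_\eta$, the {\em section} $\{x\mid\vec x^\frown x\in B_{\eta+1}\}$ is $I$-positive;
\item for limit $\eta$, $B_\eta$ contains every sequence whose proper initial segments all lie on the earlier levels.
\end{enumerate}
Write $[B]=B_\gamma$. Write $C\le B$ if $C$ is an $I$-tree of the same height with $[C]\subseteq[B]$. Since every node extends to the top level, this implies $C_\eta\subseteq B_\eta$ for all $\eta$.
\end{definition}

\begin{definition}
Consider the following game of length $\omega_1$. In round $\nu$ Adam plays an $I$-tree $B^\nu$ and a Borel function $f_\nu:[B^\nu]\to2^{\omega+\nu}$, and Eve answers with some $C^\nu\le B^\nu$. Adam wins if for every $y\in2^{\omega_1}$ there are stationarily many $\nu$ such that $y\rest(\omega+\nu)=f_\nu(\vec x)$ for some $\vec x\in[C^\nu]$. The principle $\CPA^\diamondsuit(I)$ states:
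\begin{enumerate}
\item[(C1)] If $B$ is an $I$-tree and $[B]$ is covered by $\aleph_1$ Borel sets, then one of them includes $[C]$ for some $C\le B$.
\item[(C2)] Eve has no winning strategy.
\end{enumerate}
\end{definition}

The axiom $\CPA(I)$ of \cite[Section 6.1]{Z08} says that $cov^*(I)>\aleph_1$ and that Eve has no winning strategy in a simpler game. There the $f_\nu$ map into $2^\omega$, and Adam wins if the images of the sets $[C^\nu]$ cover $2^\omega$. It follows from $\CPA^\diamondsuit(I)$ by using (C1) for trees of height $1$ and ignoring all but the first $\omega$ digits in (C2). Such games have been considered alongside parametrized diamonds before, see \cite{Pa}, and we claim no novelty for the formulation.

Fix a supercompact $\kappa$, a Laver function $F:\kappa\to V_\kappa$ and a suitable $I$. Let $\P_\kappa$ be the labelled iteration with the following iterands.
\begin{itemize}
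\item If $\xi$ is a successor, then $\dot\Q_\xi$ names $P_I$.
\item If $\xi$ is not a successor and $F(\xi)$ is a $\P_\xi$-name for an $\infty$-subcomplete forcing notion, then $\dot\Q_\xi=F(\xi)$.
\item Otherwise $\xi$ is a {\em default stage}, and $\dot\Q_\xi$ names $(H_{\omega_1})^{<\omega_1}$ ordered by end extension.
\end{itemize}
By Corollary \ref{iter}, $\P_\kappa$ is $\infty$-subproper, so it preserves $\omega_1$. It is also $\kappa$-c.c., and every subset of $\omega_1$ in the extension appears at a stage below $\kappa$. Successor stages add reals and default stages collapse the current continuum to $\aleph_1$. So $\P_\kappa$ forces $\mathfrak c=\kappa=\aleph_2$.

Since $\kappa$ is a limit of Woodin cardinals, we have the following.

\begin{fact}[Martin, Steel and Woodin; see \cite{La}]\label{uB}
For every projective formula $\varphi$ there are trees $T$ and $U$ which project to $\{c\mid\varphi(c)\}$ and to its complement in every extension by a forcing of size less than $\kappa$.
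\end{fact}

Hence projective statements are absolute between the models $V[G_\xi]$ for $\xi<\kappa$. Taking the union of an elementary chain, this extends to $\xi=\kappa$. In particular, being an $I$-tree is absolute between these models. Fix $T$ and $U$ for the formula ``$c$ codes an $I$-positive Borel set''. They will be parameters of every setup below.

\begin{lemma}\label{positive}
Take a setup over $G_\alpha$ with $\beta<\kappa$. In $V[G_\alpha]$, let $g$ be any filter, realized or not, and let $b\in P_I^{\bN[g]}$. Then the set of points of $b$ which are $P_I$-generic over $\bN[g]$ is $I$-positive.
\end{lemma}

\begin{proof}
Suppose $M$ is a transitive model, $b\in P_I^M$, and $k$ is generic over $M$ for the collapse of $\mathcal P(P_I)^M$ to $\omega$. Then $k$ yields a canonical Borel code $c(b,k)$ for $b\cap\bigcap_D\bigcup D$, where $D$ ranges over the dense sets in $M$. This is the set of $M$-generic points in $b$.

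We first show that over each $V[G_\xi]$ with $\xi<\kappa$, for each $b\in P_I$, the collapse forces $c(b,\dot k)\in p[T]$. Let $M$ be the transitive collapse of a countable elementary submodel of a large $H_\chi^{V[G_\xi]}$ containing $b,T,U$, and let $T',U'$ be the images of the trees. Let $k$ be any generic over $M$. By properness $c(b,k)$ codes a positive set, so it is not in $p[U]\supseteq p[U']$. In $M[k]$ the trees $T'$ and $U'$ project to complements, so $M[k]\models c(b,k)\in p[T']$. As $k$ was arbitrary this is forced over $M$, and elementarity gives the claim.

By elementarity of $\sigma$, the same is forced over $\bN[g]$ with $\bar T$ in place of $T$. Taking $k$ generic over $\bN[g]$, we get $c(b,k)\in p[\bar T]\subseteq p[T]$.
\end{proof}

The next lemma says that, as seen from a countable model, the iteration behaves like a countable iteration of $P_I$ alone. For a filter $g$, let $\vec x(g)$ be the sequence of generic points that it adds at the successor stages $\ge\bar\alpha$.

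\begin{lemma}\label{tree}
Take a setup over $G_\alpha$ with $\beta<\kappa$, and $\bar p\in\bar\P_{\bar\beta}$ with $\bar p\rest\bar\alpha\in g_*$. Let $\gamma>0$ be the order type of the successor ordinals in $[\bar\alpha,\bar\beta)$. In $V[G_\alpha]$ there are an $I$-tree $B$ of height $\gamma$ and a Borel map $\vec x\mapsto g^{\vec x}$ on $[B]$ such that:
\begin{enumerate}
\item $g^{\vec x}$ is a filter of length $\bar\beta$ containing $\bar p$, and $\vec x(g^{\vec x})=\vec x$.
\item For every $C\le B$ in $V[G_\alpha]$ there is a $q\in\P_\beta$, trivial below $\alpha$, which forces over $V[G_\alpha]$ that $g^{\vec x}$ is realized for some $\vec x\in[C]$.
\end{enumerate}
The construction of $B$ and of the map uses only $\bN,\bar s,g_*,\bar p$ and an enumeration of $\bN$.
\end{lemma}

\begin{proof}
Let $d$ be as in Lemma \ref{demand}. For a filter $g$ of length $i<\bar\beta$, use the enumeration of $\bN$ to choose, in a Borel way, a generic $h(g)\ni d(g)$ for the $i^{\rm th}$ iterand over $\bN[g]$. Let $\mathcal A_0$ be the set of obedient filters $g$ with $g(i)=h(g\rest i)$ at all non-successor coordinates $i\ge\bar\alpha$. This set is Borel and satisfies (L). Its members extend uniquely through non-successor coordinates. By \eqref{coord}, each member $g$ is determined by its length and $\vec x(g)$.

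List the successor ordinals in $[\bar\alpha,\bar\beta)$ as $\langle i_\eta\mid\eta<\gamma\rangle$, put $i_\gamma=\bar\beta$, and let
\[B_\eta=\{\vec x(g)\mid g\in\mathcal A_0\text{ has length }i_\eta\}.\]
By the Lusin--Souslin theorem $B_\eta$ is Borel, and so is the inverse map $\vec x\mapsto g^{\vec x}$. The section at $\vec x(g)$ is the set of $\bN[g]$-generic points in $d(g)$, which is positive by Lemma \ref{positive}. The limit clause follows from (L). So $B$ is an $I$-tree and (1) holds. This description of $B$ is projective, so it remains correct in every $V[G_\xi]$.

Given $C\le B$, let $\mathcal A=\{g\in\mathcal A_0\mid\vec x(g)\in\bigcup_\eta C_\eta\}$. It satisfies (L) by the limit clause for $C$. We check (S) for $\pi$ realizing $g$ of length $i$, where $\pi(i)=\xi$. If $i$ is not a successor, apply (S1) to $h(g)$.

If $i$ is a successor, then by absoluteness the section of $C$ at $\vec x(g)$ is a condition of $P_I$ in $V[G_\xi]$. It forces that the generic point $x$ lies in $d(g)$ and is generic over $\bN[g]$, and that $\vec x(g)^\frown x$ is a node of $C$. Let $h$ be the generic filter over $\bN[g]$ determined by $x$, so that $g*h\in\mathcal A$. The members of $h$ are Borel codes, so they are fixed by the lift of $\pi$. They contain $x$, so they belong to $G(\xi)$. Thus $\pi$ itself realizes $g*h$. Now Theorem \ref{real} gives (2).
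\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
Let $G\subseteq\P_\kappa$ be generic. It remains to verify $\SCFA$, (C1) and (C2) in $V[G]$.

\smallskip\noindent{\em The forcing axiom.} This is Baumgartner's argument. Let $\dot\Q$ name an $\infty$-subcomplete forcing notion. Take a $\lambda$-supercompactness embedding $j:V\to M$ with $j(F)(\kappa)=\dot\Q$. For large $\lambda$, Lemma \ref{local} shows that $M$ agrees that $\dot\Q$ is forced to be $\infty$-subcomplete. So $j(\P_\kappa)$ begins with $\P_\kappa*\dot\Q$. Let $G^*\subseteq j(\P_\kappa)$ be a generic extending $G$. Bounded conditions are dense, so $j$ lifts to $j:V[G]\to M[G^*]$. The set $j[G^*(\kappa)]$ lies in $M[G^*]$ and generates a filter meeting $j(D)$ for every dense $D\subseteq\Q$ in $V[G]$. Since $j$ fixes $\omega_1$, elementarity gives a filter in $V[G]$ meeting any $\aleph_1$ given dense sets.

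\smallskip\noindent{\em Proof of (C1).} The tree $B$ and the Borel sets are coded in some $V[G_{\alpha_0}]$ with $\alpha_0<\kappa$. Let $\gamma$ be the height of $B$. Any bounded condition can be extended on a later countable interval whose successor ordinals have order type $\gamma$: at each of these stages, name the section of $B$ above the preceding generic points. By genericity there is such an interval $[\alpha,\beta)$ above $\alpha_0$ whose sequence of generic points lies in $[B]$. The sequence then lies in one of the given Borel sets, say $D$. Let $p\in G_\beta$ force that it lies in $[B]\cap D$.

Take a setup over $G_\alpha$ whose parameters include $p$ and $\P_\alpha$-names for the codes of $B$ and $D$. Let $C$ be the tree given by Lemma \ref{tree}. It has height $\gamma$, because $[\alpha,\beta)$ is countable. For $\vec x\in[C]$ we have $\bar p\in g^{\vec x}$, so $\bN[g^{\vec x}]\models\vec x\in[B]\cap D$. By Borel absoluteness $[C]\subseteq[B]\cap D$.

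\smallskip\noindent{\em Proof of (C2).} Let $\Sigma$ be a strategy for Eve, viewed as a function from $H_{\omega_1}$ to $H_{\omega_1}$, and fix a name for it. By Corollary \ref{iter}, if $\xi<\kappa$ then the value of $\Sigma$ at any nice $\P_\xi$-name has a $\P_{\xi'}$-name for some $\xi'<\kappa$. The inaccessible default stages form a stationary set. So we can choose such a stage $\alpha$ which is closed under this operation and has $|\P_\xi|<\alpha$ for all $\xi<\alpha$. By Corollary \ref{iter} again, every element of $H_{\omega_1}^{V[G_\alpha]}$ appears before stage $\alpha$. Hence the restriction of $\Sigma$ to $H_{\omega_1}^{V[G_\alpha]}$ belongs to $V[G_\alpha]$.

Stage $\alpha$ adds a function $m:\omega_1\to H_{\omega_1}$ and no reals. This defines a play in $V[G_{\alpha+1}]$. In round $\nu$ Adam plays $m(\nu)$ if that is a legal move, and some fixed legal move otherwise, while Eve follows $\Sigma$. We claim that Adam wins this play in $V[G]$.

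If not, let $y\in2^{\omega_1}$ and a club $E$ witness his loss. Both lie in some $V[G_\beta]$ with $\alpha+1<\beta<\kappa$. Choose $p\in G_\beta$ forcing that $\dot y\in2^{\omega_1}$, that $\dot E$ is club, and that in the play just described
\begin{equation}\label{bad}
f_\nu(\vec x)\ne\dot y\rest(\omega+\nu)\quad\text{for all }\nu\in\dot E\text{ and all }\vec x\in[C^\nu].
\end{equation}
Work in $V[G_\alpha]$. Take a setup over $G_\alpha$ with parameters $p,\dot y,\dot E$, and let $\nu=\omega_1^{\bN}$, so that $\omega+\nu=\nu$. Choose $h$ generic over $\bN[g_*]$ for the iterand at $\bar\alpha$, with $\bar p\rest(\bar\alpha+1)\in g_**h$. Then $m_0=\bigcup h$ is a condition of length $\nu$ in $\Q_\alpha$. The lift of $\sigma$ fixes the members of $h$. So $\sigma$ gives a setup over any $G'_{\alpha+1}$ which extends $G_\alpha$ and has $m_0\in G'(\alpha)$, and the initial filter of this setup is always $g_**h$.

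Apply Lemma \ref{tree} at stage $\alpha+1$. By its last sentence, the tree $B$ and the map $\vec x\mapsto g^{\vec x}$ lie in $V[G_\alpha]$ and do not depend on $G'_{\alpha+1}$. Let $f(\vec x)\in2^\nu$ be the evaluation of $\sigma^{-1}(\dot y)$ by $g^{\vec x}$. This is a Borel function on $[B]$.

Now choose $G'(\alpha)$ containing $m_0{}^\frown\langle(B,f)\rangle$. In the resulting play Adam's move in round $\nu$ is $(B,f)$. Let $C$ be Eve's answer. By Lemma \ref{tree} there is a generic $G'_\beta$ extending $G'_{\alpha+1}$ such that, in $V[G'_\beta]$, some $\pi$ realizes $g^{\vec x}$ for some $\vec x\in[C]$. Then $p=\pi(\bar p)\in G'_\beta$, and $\pi$ lifts to an embedding $\bN[g^{\vec x}]\prec N[G'_\beta]$ with critical point $\nu$. It follows that $\nu\in\dot E^{G'_\beta}$ and $\dot y^{G'_\beta}\rest\nu=f(\vec x)$. This contradicts \eqref{bad}.
\end{proof}

\section{Trees and Cardinal Characteristics}\label{sec:app}

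We first recall the parametrized diamonds of Moore, Hru\v s\'ak and D\v zamonja \cite{MHD}. Let $R\subseteq Y\times Z$ be a Borel relation between Borel sets. A set $D\subseteq Z$ is {\em $R$-dominating} if every element of $Y$ is $R$-related to some member of $D$. The principle $\diamondsuit(R)$ says that for every $\Psi:2^{<\omega_1}\to Y$ which is Borel on each level, there is a sequence $\langle z_\nu\mid\nu<\omega_1\rangle$ such that for each $y\in2^{\omega_1}$ the set $\{\nu\mid\Psi(y\rest\nu)\mathrel Rz_\nu\}$ is stationary.

\begin{lemma}\label{diamond}
If $\CPA^\diamondsuit(I)$ holds and there is an $R$-dominating set of size $\aleph_1$, then $\diamondsuit(R)$ holds.
\end{lemma}

\begin{proof}
Fix $\Psi$. By (C1), Eve can answer a move $(B^\nu,f_\nu)$ by choosing $z_\nu$ in the dominating set and $C^\nu\le B^\nu$ such that $\Psi(f_\nu(\vec x))\mathrel Rz_\nu$ for all $\vec x\in[C^\nu]$. By (C2), Adam wins some play against this strategy. Since $\omega+\nu=\nu$ on a club, the $z_\nu$ from that play are as required.
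\end{proof}

Following \cite{Z03}, a cardinal characteristic is {\em tame} if it is defined as the least size of a set $A$ of reals such that $\varphi(A)$ and $\forall x\,\exists y\in A\ \psi(x,y)$. Here the quantifiers of $\varphi$ range over $\omega$ and $A$, and $\psi$ is projective and does not mention $A$.

Consider the ideal of countable sets, the ideal generated by the $\sigma$-compact subsets of $\omega^\omega$, the Laver ideal, $\mathcal M$ and $\mathcal N$. These are suitable, and $P_I$ is equivalent to Sacks, Miller, Laver, Cohen and random forcing respectively. The corresponding values of $cov^*(I)$ are $\mathfrak c$, $\mathfrak d$, $\mathfrak b$, $cov(\mathcal M)$ and $cov(\mathcal N)$; see \cite{Z03}. For the first ideal, $\CPA(I)$ together with $\mathfrak c=\aleph_2$ is the game form of the axiom studied in \cite{CP}. We quote the following results.

\begin{fact}\label{quoted}
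\begin{enumerate}
\item (Ciesielski and Pawlikowski \cite{CP}) The game form of the Covering Property Axiom implies $cof(\mathcal N)=\mathfrak a=\mathfrak u=\mathfrak i=\aleph_1$.
\item (Moore, Hru\v s\'ak and D\v zamonja \cite{MHD}) Let $R$ relate each code of a meager $F_\sigma$ set to the reals outside that set. Then $\diamondsuit(R)$ implies that there is a Souslin tree.
\item (Zapletal \cite{Z03}, \cite[Section 6.1]{Z08}) Assume there is a proper class of measurable Woodin cardinals and that $\CPA(I)$ holds for one of the five ideals above. If $\mathfrak x$ is tame and $\mathfrak x<cov^*(I)$ holds in some set generic extension, then $\mathfrak x\le\aleph_1$.
\item (Woodin; see \cite{BCL}) If there is a proper class of Woodin cardinals, then a $\Sigma_2$ statement which can be forced over $V$ can be forced over every set generic extension of $V$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of the rest of Theorem \ref{main}]
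Let $V[G]$ be the model of Section \ref{sec:cpa}. For item (1), the values of the cardinals are given by Fact \ref{quoted}(1). In particular $non(\mathcal M)=\aleph_1$, so Lemma \ref{diamond} and Fact \ref{quoted}(2) give a Souslin tree.

For item (2), take the ideal $I$ with $cov^*(I)=\mathfrak y$. There is still a proper class of measurable Woodin cardinals in $V[G]$. If $\mathfrak x<\mathfrak y$ can be forced over $V$, then by Fact \ref{quoted}(4) it can be forced over $V[G]$. By Fact \ref{quoted}(3) and (C1), $V[G]$ satisfies $\mathfrak x\le\aleph_1<\mathfrak y$.
\end{proof}

\section{Open Questions}

The proof of Theorem \ref{hull} needs the hull to contain $H_{\theta_0}$, so the $\eps$ it produces is larger than $\delta(\P)$. It therefore does not settle the literal form of \cite[Question 3.6]{FS}, in which $\P$ may not be replaced by a lottery sum of copies of itself.

\begin{question}
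Is every $\infty$-subcomplete forcing notion $\P$ already $\delta(\P)$-subcomplete?
\end{question}

All of our models satisfy $\mathfrak c=\aleph_2$, and the following question from \cite{Sw} is not touched by these methods.

\begin{question}
Can $\SCFA$ hold together with $\mathfrak c>\aleph_2$?
\end{question}

\end{document}
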